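\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\sig}{\operatorname{sig}}

\title{Bidimensionality and Kernels without Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
It was proved in [{\sc F.~V. Fomin, D.~Lokshtanov, S.~Saurabh, and D.~M. Thilikos}, {\em Bidimensionality and kernels}, SIAM J. Comput., 49 (2020), pp.~1397--1422] that CMSO-definable linear-separable problems have linear kernels on $H$-minor-free graphs when they are minor-bidimensional, and on apex-minor-free graphs when they are contraction-bidimensional. We give a short proof of this theorem. One minimal-counterexample argument shows that a graph much larger than its optimum contains a set of bounded size that a finite table of rules can shrink. The proof uses no treewidth modulators, no protrusion decompositions, and no earlier kernelization theorem.
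\end{abstract}

\noindent{\bf Keywords:} Kernelization, Bidimensionality, Treewidth, Graph reduction

\section{Introduction}

Bidimensionality concerns graph problems whose optimum is quadratic on grids and does not grow when edges are contracted. Demaine et al.~\cite{DFHT05} used these two features to design subexponential parameterized algorithms, and Demaine and Hajiaghayi~\cite{DH05} used them to design approximation schemes.

A linear kernel for a problem is a polynomial-time algorithm that turns an instance with parameter $k$ into an equivalent instance of size $O(k)$. Alber et al.~\cite{AFN04} found one for {\sc Dominating Set} on planar graphs, and Bodlaender et al.~\cite{Meta} obtained a general criterion for graphs of bounded genus. Fomin, Lokshtanov, Saurabh, and Thilikos then connected the two subjects by the following theorem, whose terms are defined in Section~\ref{sec:prelim}.

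\begin{theorem}[\cite{FLST20}]\label{thm:main}
Let $\Pi$ be a CMSO-definable linear-separable problem and let $H$ be a graph. Suppose that $\Pi$ is minor-bidimensional, or that $\Pi$ is contraction-bidimensional and $H$ is an apex graph. Then $\Pi$ has a linear kernel on $H$-minor-free graphs.
\end{theorem}

In this paper we give a simpler proof of Theorem~\ref{thm:main}. It covers minimization and maximization, and both vertex and edge subset problems.

\paragraph{Overview of the proof.}
A \emph{protrusion} is a vertex set that has a bounded boundary and induces a graph of bounded treewidth. The proof in~\cite{FLST20} decomposes the whole graph. A first induction finds $O(\OPT)$ vertices whose deletion leaves bounded treewidth, a so-called treewidth modulator. A second induction turns the modulator into a decomposition with a small core and $O(\OPT)$ protrusions. The problem is then shown to have finite integer index, and the framework of~\cite{Meta} is invoked to find large protrusions, replace them, and bound the size of what remains.

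To show that a large graph can be reduced, however, one reducible set is enough. We start with $L=V(G)$, cut $L$ along a balanced separator, keep the side in which solution vertices and boundary vertices are sparser, and repeat. If $z$ is the number of such vertices in $L$, then the separator has size $O(\sqrt z)$. Hence, when $|L|$ is multiplied by $\lambda$, the quantity $\sqrt z$ is at most multiplied by $\sqrt\lambda$ and increased by a constant. This preserves an inequality of the form
\[
\sqrt z\le\sqrt{|L|/p}+O(1),
\]
where $p$ is a large number of our choice. The inequality holds at the start if $G$ has $\Omega(p\cdot\OPT)$ vertices. When $|L|$ has dropped to about $p$, it says that the boundary of $L$ is bounded \emph{independently of $p$}. So $p$ can be taken larger than every replacement gadget for boundaries of that size.

This argument (Theorem~\ref{thm:small}) takes the place of both inductions. Since $L$ itself has bounded size, it can be found by enumeration and replaced by table lookup, and so the algorithmic framework of~\cite{Meta} is not needed either. The outside results we use are four standard ones: balanced separators from treewidth, the sparsity of minor-free graphs, the linear grid theorems, and the finiteness of CMSO types.

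Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:small} finds the set $L$, Section~\ref{sec:replace} shows how to replace it, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:concl} has some closing remarks.

\paragraph{Relevant results.}
Kim et al.~\cite{KLPRRSS16} construct a protrusion decomposition from a modulator by a marking algorithm. This is an alternative to the second induction and extends to excluded topological minors. Bertram et al.~\cite{BHJK25} maintain such decompositions dynamically. Both works rely on the existence of a small modulator. See~\cite{book} for a textbook account of the area.

Several of our ingredients are taken from earlier work. Lemma~\ref{lem:tw} is the parameter-treewidth bound of~\cite{DFHT05}, combined with separability as in~\cite{FLST20}. Recursion on separators with geometrically summable losses goes back to Lipton and Tarjan~\cite{LT80} and Frederickson~\cite{Fre87}, and it also underlies both inductions of~\cite{FLST20}. Lemma~\ref{lem:replace} is a condensed form of the finite integer index argument of~\cite{FLST20}. Reduction by a finite set of rules comes from~\cite{ACPS93,BF01}, and choosing representatives so that the parameter does not grow comes from~\cite{Meta}. Our contribution is the direct proof of Theorem~\ref{thm:small} and the resulting route to the kernel.

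\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and separations.}
Graphs are finite and simple, and $\tw(G)$ is the treewidth of $G$. The \emph{boundary} $\partial L$ of a set $L\subseteq V(G)$ consists of the vertices of $L$ that have a neighbor outside $L$. A \emph{separation} of $G$ is a pair $(A_1,A_2)$ with $A_1\cup A_2=V(G)$ and no edge between $A_1\setminus A_2$ and $A_2\setminus A_1$. It is \emph{balanced} if each of these two differences has at most $\frac23|V(G)|$ vertices.

\begin{proposition}[see {\cite[Chapter~7]{Cygan}}]\label{prop:sep}
Every graph $G$ has a balanced separation $(A_1,A_2)$ with $|A_1\cap A_2|\le\tw(G)+1$.
\end{proposition}

\paragraph{Minors and grids.}
An \emph{apex graph} is a graph that can be made planar by deleting one vertex. We write $\boxplus_g$ for the grid on $\{1,\dots,g\}^2$. The graph $\Gamma_g$ arises from it by adding all diagonals $(x+1,y)(x,y+1)$ and joining $(g,g)$ to all other vertices of the perimeter.

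\begin{proposition}[\cite{Mader67}]\label{prop:sparse}
For every $H$ there is $d\ge1$ such that every $H$-minor-free graph $G$ has at most $d|V(G)|$ edges.
\end{proposition}

\begin{proposition}[\cite{DH08,FGT11}]\label{prop:grid}
For every $H$ there is $c>0$ such that, for all integers $g\ge1$, every connected $H$-minor-free graph of treewidth at least $cg$ has $\boxplus_g$ as a minor and, if $H$ is an apex graph, can be contracted to $\Gamma_g$.
\end{proposition}

\paragraph{Problems.}
The \emph{elements} of a graph are its vertices in a vertex subset problem, and its edges in an edge subset problem. A \emph{CMSO-definable} problem $\Pi$ is given by a sentence $\varphi$ of counting monadic second-order logic and a choice between minimization and maximization. A set $S$ of elements of $G$ is a \emph{solution} if $(G,S)\models\varphi$. We call $G$ \emph{solvable} if it has a solution.

Let $\OPT(G)$ be the optimum size of a solution. If there is none, $\OPT(G)$ is $+\infty$ for minimization and $-\infty$ for maximization. An instance $(G,k)$ asks whether $\OPT(G)\le k$, respectively $\OPT(G)\ge k$. We write $S[L]$ for the set of elements of $S$ that belong to $G[L]$. The next two definitions are those of~\cite{FLST20}.

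\begin{definition}[{\bf Bidimensionality}]
$\Pi$ is \emph{minor-bidimensional} if taking minors never increases $\OPT$ and there is $\beta>0$ with $\max\{1,\OPT(\boxplus_g)\}\ge\beta g^2$ for all $g$. It is \emph{contraction-bidimensional} if the same holds with contractions in place of minors and $\Gamma_g$ in place of $\boxplus_g$.
\end{definition}

\begin{definition}[{\bf Linear separability}]
$\Pi$ is \emph{linear-separable} if there is $\sigma\ge0$ such that, for every graph $G$, every optimum solution $S$ of $G$, and every $L\subseteq V(G)$,
\begin{equation}\label{eq:sep}
\bigl|\,\OPT(G[L])-|S[L]|\,\bigr|\le\sigma|\partial L|.
\end{equation}
\end{definition}

By~\eqref{eq:sep}, induced subgraphs of solvable graphs are solvable. From now on we fix $\Pi$ and $H$ as in Theorem~\ref{thm:main}, together with the constants $d,c,\beta,\sigma$.

\begin{observation}\label{obs:max}
If $\Pi$ is a maximization problem, then every graph is solvable.
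\end{observation}

\begin{proof}
For large $g$, the graph $\boxplus_g$ or $\Gamma_g$ has optimum greater than $1$ and so is solvable. These graphs have arbitrarily large independent sets, so all edgeless graphs are solvable. Every graph $G$ contracts to an edgeless graph $G_0$, and then $\OPT(G)\ge\OPT(G_0)\ge0$.
\end{proof}

\paragraph{Kernels.}
A \emph{linear kernel on $H$-minor-free graphs} receives $(G,k)$ with $G$ $H$-minor-free. In polynomial time it returns an equivalent instance $(G',k')$ with $G'$ $H$-minor-free and $|V(G')|+|E(G')|+k'=O(k+1)$. As usual, it may instead determine the answer and return a fixed instance with that answer. If inputs containing $H$ as a minor are regarded as no-instances, they can first be rejected in polynomial time~\cite{RS95}.

\section{Finding a small set with a small boundary}\label{sec:small}

We first bound the treewidth of any part of a graph by the number of solution vertices and boundary vertices in that part. We then use the bound to pass to smaller and smaller parts.

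\subsection{A parameter-treewidth bound}

Let $G$ be a solvable $H$-minor-free graph and fix an optimum solution $S$. Let $U=S$ for a vertex subset problem, and let $U$ be the set of endpoints of $S$ for an edge subset problem. Thus $|U|\le2\OPT(G)$. For $L\subseteq V(G)$ put
\[
Z(L)=(U\cap L)\cup\partial L .
\]

\begin{lemma}\label{lem:tw}
There is $\alpha\ge1$, depending only on $\Pi$ and $H$, such that $\tw(G[L])+1\le\alpha b$ whenever $L$ is non-empty, $b\ge1$, and $|Z(L)|\le b^2$.
\end{lemma}

\begin{proof}
Let $C$ be the vertex set of a component of $G[L]$ with $\tw(G[C])=\tw(G[L])$. We have $\partial C\subseteq\partial L$. Also $|S[C]|\le d|U\cap C|$, which for edges is Proposition~\ref{prop:sparse} applied to $G[U\cap C]$. So~\eqref{eq:sep} gives $\OPT(G[C])\le(d+\sigma)b^2$.

Let $g=\lfloor\tw(G[C])/c\rfloor$ and $\gamma=\sqrt{(d+\sigma)/\beta}$. If $g\ge1$, then Proposition~\ref{prop:grid} and bidimensionality yield $\beta g^2\le\max\{1,\OPT(G[C])\}\le(d+\sigma)b^2$. In all cases, therefore, $g\le\gamma b$. Hence $\tw(G[L])+1\le c(g+1)+1\le\alpha b$ with $\alpha=c\gamma+c+1$.
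\end{proof}

\subsection{Keeping the sparser side}

The point of the next theorem is that the bound on $|\partial L|$ does not involve $p$.

\begin{theorem}\label{thm:small}
Let $p\ge108\alpha^2$ be an integer. Every solvable $H$-minor-free graph $G$ with at least $2p(\OPT(G)+1)$ vertices has a set $L\subseteq V(G)$ with
\[
p\le|L|<3p\qquad\text{and}\qquad|\partial L|\le100\alpha^2 .
\]
\end{theorem}

\begin{proof}
For $L\subseteq V(G)$ put $b(L)=\sqrt{|L|/p}+8\alpha$. Call $L$ \emph{light} if $|L|\ge p$ and $|Z(L)|\le b(L)^2$. The set $V(G)$ is light, because $Z(V(G))=U$ and $|U|\le|V(G)|/p$. Let $L$ be a smallest light set. It suffices to show that $|L|<3p$, since then $|\partial L|\le(\sqrt3+8\alpha)^2\le100\alpha^2$.

Suppose that $|L|\ge3p$. Write $b=b(L)$ and note that $b\le9\alpha|L|/p$. By Lemma~\ref{lem:tw} and Proposition~\ref{prop:sep}, the graph $G[L]$ has a balanced separation $(A_1,A_2)$ for which $X=A_1\cap A_2$ satisfies
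\[
|X|\le\alpha b\le9\alpha^2|L|/p\le|L|/12 .
\]
So both ratios $\lambda_i=|A_i|/|L|$ lie between $\frac13$ and $\frac23+\frac1{12}=\frac34$.

The sets $A_1\setminus X$ and $A_2\setminus X$ are disjoint, and $\lambda_1+\lambda_2\ge1$. Hence, for some $i$, the set $A_i\setminus X$ contains at most $\lambda_i|Z(L)|$ vertices of $Z(L)$. Put $A=A_i$ and $\lambda=\lambda_i$. A vertex of $A\setminus X$ has no neighbor in $L\setminus A$, so $Z(A)\setminus X\subseteq Z(L)$. Using $2\sqrt\lambda\ge1$, we get
\[
|Z(A)|\le\lambda b^2+\alpha b\le\bigl(\sqrt\lambda\,b+\alpha\bigr)^2 .
\]
Using $8\sqrt\lambda\le\sqrt{48}<7$, we get
\[
\sqrt\lambda\,b+\alpha=\sqrt{|A|/p}+\bigl(8\sqrt\lambda+1\bigr)\alpha\le b(A).
\]
Finally, $p\le|L|/3\le|A|<|L|$. Thus $A$ is a light set smaller than $L$, a contradiction.
\end{proof}

\section{Finite index and replacement}\label{sec:replace}

In this section we sort graphs with a given boundary size into finitely many classes of interchangeable graphs.

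\subsection{Boundaried graphs}

A \emph{$j$-boundaried graph}, for $j\ge0$, is a graph with $j$ distinct vertices labeled $1,\dots,j$. For two such graphs, $A\oplus F$ is their disjoint union with equally labeled vertices identified.

We call $F$ a \emph{context} if no two of its labeled vertices are adjacent. In that case $A$ is an induced subgraph of $A\oplus F$, and the boundary of $V(A)$ consists of labeled vertices. The elements of $A\oplus F$ outside $A$ do not depend on $A$. We call them the \emph{outer elements} of $F$.

The following is Courcelle's theorem that CMSO properties have finite index. We state it for $\varphi$ and for the sentence expressing $H$-minor-freeness at the same time, by taking the common refinement of their equivalence relations.

\begin{proposition}[\cite{Cou90}; see also {\cite[Section~3]{Meta}}]\label{prop:types}
For every $j$ there is a map $\tau$ with finite range, defined on pairs $(A,S)$ where $A$ is a $j$-boundaried graph and $S$ is a set of its elements, with the following property. If $\tau(A,S)=\tau(A',S')$, then for every context $F$ and every set $T$ of its outer elements,
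\begin{itemize}
\item $S\cup T$ is a solution of $A\oplus F$ if and only if $S'\cup T$ is a solution of $A'\oplus F$, and
\item $A\oplus F$ is $H$-minor-free if and only if $A'\oplus F$ is.
\end{itemize}
\end{proposition}

\subsection{A condition for replacement}

The \emph{signature} of a solvable $j$-boundaried graph $A$ is
\[
\sig(A)=\Bigl\{\bigl(\tau(A,S),\,|S|-\OPT(A)\bigr)\ :\ \bigl||S|-\OPT(A)\bigr|\le\sigma j\Bigr\},
\]
where $S$ ranges over all sets of elements of $A$. For each $j$ there are finitely many signatures. No signature is empty, since $S$ can be an optimum solution of $A$.

\begin{lemma}\label{lem:replace}
Let $A,A'$ be solvable $j$-boundaried graphs with the same signature, and let $\Delta=\OPT(A)-\OPT(A')$. Then for every context $F$,
\[
\OPT(A'\oplus F)=\OPT(A\oplus F)-\Delta ,
\]
and $A'\oplus F$ is $H$-minor-free if and only if $A\oplus F$ is.
\end{lemma}

\begin{proof}
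The two signatures have a member in common, so the last assertion follows from Proposition~\ref{prop:types}.

Suppose that $A\oplus F$ is solvable. Write an optimum solution as $S\cup T$, where $S$ consists of elements of $A$ and $T$ of outer elements. By~\eqref{eq:sep} with $L=V(A)$, we have $\bigl||S|-\OPT(A)\bigr|\le\sigma j$. As the signatures agree, there is a set $S'$ with $\tau(A',S')=\tau(A,S)$ and $|S'|=|S|-\Delta$. Then $S'\cup T$ is a solution of $A'\oplus F$ of size $\OPT(A\oplus F)-\Delta$.

Symmetrically, if $A'\oplus F$ is solvable, then $A\oplus F$ has a solution of size $\OPT(A'\oplus F)+\Delta$. So either both optima are finite and differ by exactly $\Delta$, or both are the same infinity.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every $j\le100\alpha^2$ and every signature of a solvable $j$-boundaried graph, fix a \emph{representative} whose optimum is smallest among the graphs with that signature. There are finitely many representatives. Choose an integer $p\ge108\alpha^2$ larger than the number of vertices of each of them. The kernel has one rule.

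\begin{quote}
{\bf Rule.} Suppose that $L\subseteq V(G)$ satisfies $p\le|L|<3p$ and $|\partial L|\le100\alpha^2$, and that $A=G[L]$ is solvable. Label $\partial L$ arbitrarily and write $G=A\oplus F$ with $F$ a context. Let $R$ be the representative of $\sig(A)$. Replace $G$ by $R\oplus F$ and decrease $k$ by $\OPT(A)-\OPT(R)$.
\end{quote}

Here $F$ is obtained from $G$ by deleting $L\setminus\partial L$ and all edges inside $\partial L$. By Lemma~\ref{lem:replace}, the rule preserves the answer and $H$-minor-freeness. It does not increase $k$, by the choice of $R$, and it decreases $|V(G)|$, by the choice of $p$.

Up to isomorphism there are finitely many boundaried graphs with fewer than $3p$ vertices. So all that the rule needs to know about $A$ can be stored in a fixed table. By trying all sets of fewer than $3p$ vertices, we apply the rule exhaustively in polynomial time. Let $(G',k')$ be the result, so that $k'\le k$.

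If $|V(G')|<2p(k'+1)$, then $k'\ge0$ and we return $(G',k')$. By Proposition~\ref{prop:sparse}, its size is $O(k+1)$.

Otherwise we claim that the answer is ``no'' for minimization and ``yes'' for maximization. If $G'$ is not solvable, then $\Pi$ is a minimization problem by Observation~\ref{obs:max}, and the answer is indeed ``no''. If $G'$ is solvable, then so are its induced subgraphs. As the rule does not apply, $G'$ has no set $L$ as in Theorem~\ref{thm:small}. Therefore
\[
2p(k'+1)\le|V(G')|<2p\bigl(\OPT(G')+1\bigr).
\]
Thus $\OPT(G')>k'$, which proves the claim.
\end{proof}

\section{Conclusion}\label{sec:concl}

We close with remarks on the scope of the proof and a question.

\medskip\noindent\textbf{Smaller graph classes.}
Let $\mathcal G$ be a CMSO-definable class of $H$-minor-free graphs, such as the planar graphs. If Proposition~\ref{prop:types} is applied with membership in $\mathcal G$ in place of $H$-minor-freeness, then the same kernel maps graphs of $\mathcal G$ to graphs of $\mathcal G$.

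\medskip\noindent\textbf{Running time.}
Theorem~\ref{thm:main} asks for polynomial time, and the enumeration above gives a polynomial of large degree. It is noted in~\cite{FLST20} that the protrusion replacer of~\cite{FLMRS15} gives linear time. We have not reproved that refinement, nor the decomposition theorem of~\cite{FLST20}, which has other uses. As in~\cite{FLST20}, the replacement rules are only shown to exist for each fixed $\Pi$ and $H$. See~\cite{GPST15} for explicit constructions.

\medskip\noindent\textbf{Open question.}
The deepest input to this proof, as to the original one, is Proposition~\ref{prop:grid}. It is used only in Lemma~\ref{lem:tw}. Is there an equally short proof that needs only a qualitative grid theorem, with no bound on the treewidth required to force a grid?

\end{document}
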